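\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Bag}{\mathcal{B}}
\newcommand{\Base}{\operatorname{Base}}
\newcommand{\beh}{\operatorname{beh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tl}{\operatorname{tl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hole}{{\square}}
\newcommand{\dia}{{\lozenge}}
\newcommand{\plug}{\triangleright}
\newcommand{\Fh}{F^{\square}}
\newcommand{\Gup}{G_{\mathrm{up}}}

\begin{document}

\title{Thin Behaviours Are Inductive\\ Beyond Analytic Functors}
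\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A state of a coalgebra is thin if its paths do not branch like the full binary tree. For analytic functors, Chernev, C\^irstea, Hansen and Kupke proved that thin behaviours form the initial algebra for one equation, called coherence. They suspected that no larger class of set functors supports this theory. We determine how far it extends. For every accessible set functor and every choice of contexts, coherence and one further equation axiomatise the constructible behaviours, which are the thin ones whenever the functor preserves intersections. We give a necessary and sufficient condition for coherence alone to be complete. Every preimage-preserving functor has a canonical derivative that meets this condition, and we obtain non-analytic functors that refute the suspicion. Finally, we prove the conjecture of the same authors that finite thin coalgebras correspond to finitary terms.
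\end{abstract}

\section{Introduction}

\paragraph*{Background and motivation}
Trees with countably many infinite branches, known as \emph{thin trees}, can be built by transfinite induction, one branch at a time. This gives them an algebraic language theory resembling that of infinite words~\cite{BIS}. Chernev, C\^irstea, Hansen and Kupke~\cite{CCHK} carried the inductive structure over to coalgebras~\cite{Rutten} for an \emph{analytic} functor $F$~\cite{Joyal}. Their terms have two constructors: one forms an $F$-transition, and the other composes a stream of one-hole contexts. The behaviours denoted by terms are called \emph{constructible}. They prove that these are exactly the thin behaviours, and their main result \cite[Cor.~VII.6]{CCHK} says that they form the initial algebra satisfying an unfolding equation, \emph{coherence}.

Analytic functors cover ordered and unordered multigraphs, but not nondeterministic or probabilistic systems up to bisimilarity. In fact, coherence is shown in~\cite{CCHK} to be incomplete for the finite power set functor. The conclusion of that paper asks for the limits of the approach on $\Set$. It suggests that analytic functors are the limit, because further identifications should break both initiality and the invariance of path counts under morphisms. This leads to our question: \emph{for which set functors are thin behaviours inductive, and which equations are needed?}

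\paragraph*{Contributions}
We answer the question for accessible set functors $F$, normalised at the empty set as usual (Assumption~\ref{ass:F}). The contexts allowed in streams are a parameter $D$.

1) We introduce a second equation, \emph{absorption}. For every $F$ and $D$, the constructible behaviours form the initial algebra satisfying coherence and absorption (Theorem~\ref{thm:complete}). If $F$ preserves intersections, as all finitary functors do, they are exactly the thin behaviours (Theorem~\ref{thm:thin}). This covers finite power sets, finitely supported distributions, and weights in any commutative monoid.

2) We characterise the pairs $(F,D)$ for which coherence alone is complete (Theorem~\ref{thm:coherent}). If arbitrary constants may be added to $F$, the criterion becomes a one-step condition on $D$, \emph{irredundancy} (Theorem~\ref{thm:irred}).

3) We define a derivative $F'$ for every functor that preserves preimages. With this derivative, the main result of~\cite{CCHK} holds for all accessible functors preserving preimages and intersections (Corollary~\ref{cor:main}). Preservation of preimages is necessary for thinness to be invariant under morphisms of coalgebras with leaves, and $F'$ is essentially the largest choice of contexts with this property (Theorem~\ref{thm:invariance}).

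4) We classify the quotients of analytic functors by regular equations for which coherence remains complete (Theorem~\ref{thm:quotient}). Some are non-analytic and retain both initiality and the invariance of path counts, so the suspicion in~\cite{CCHK} is false.

5) For every finitary functor, we show that the behaviours of finite thin coalgebras are those denoted by terms with ultimately periodic streams, and we axiomatise them (Theorem~\ref{thm:regular}). The first statement was conjectured for analytic functors in~\cite{CCHK}.

\paragraph*{Related Work}
The syntax, its semantics and the coherence equation are due to~\cite{CCHK}, and our proof that thin behaviours are constructible follows the argument given there. Irredundancy is essentially a cancellation property of the plug-in, proved for analytic functors in \cite[Sec.~II]{CCHK} and used in the completeness proof. What we add is its necessity, and an axiomatisation that works without it. Our normal streams correspond to the normal terms of~\cite{CCHK}. We rank behaviours rather than terms, which avoids a normalisation procedure. The sequel~\cite{CCHK2} applies initiality to unambiguous automata, again for analytic functors.

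The closest precedent for absorption is in the work of Boja\'nczyk, Idziaszek and Skrzypczak~\cite{BIS}. They characterise bisimulation-invariant regular languages of thin forests by identities in finite algebras, among them $(v^\infty+v)^\infty=v^\infty$. For the power set functor, absorption is a non-periodic form of this identity. It is also related to the double dagger identity of iteration theories~\cite{BloomEsik}. Complete Elgot algebras~\cite{AMV} and Bloom algebras~\cite{AHM} describe the entire final coalgebra by choosing solutions for arbitrary systems of recursive equations. Here only systems shaped like a single path are solved.

Preimage-preserving functors were named \emph{taut} by Manes~\cite{Manes}. The finitary ones are the semi-analytic functors of~\cite{SZ}. Our derivative is a subfunctor of Par\'e's difference of a taut functor~\cite{Pare}.

\section{Preliminaries}

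An $F$-coalgebra is a set $T$ with a map $\tau\colon T\to FT$. A morphism $f\colon(T,\tau)\to(S,\sigma)$ is a map with $\sigma\circ f=Ff\circ\tau$. Algebras and their morphisms are defined dually.

\begin{assumption}\label{ass:F}
Throughout, $F\colon\Set\to\Set$ preserves inclusions and finite intersections, and is \emph{accessible}: for some infinite regular cardinal $\kappa$, each $u\in FX$ lies in $FW$ for some $W\subseteq X$ with $|W|<\kappa$.
\end{assumption}

The preservation requirements only concern the empty set. On non-empty sets, every set functor is naturally isomorphic to one that meets them \cite[Ch.~III]{AT}. If $\kappa=\omega$ works, $F$ is \emph{finitary}. Accessible set functors have initial algebras and final coalgebras~\cite{AMM}. We write $(Z,\zeta)$ for the final $F$-coalgebra and $\beh$ for the unique morphism into it. The map $\zeta$ is bijective.

For $f\colon X\to Y$ and $u\in FX$ we abbreviate $Ff(u)$ to $fu$. If $u\in FW$, then $fu$ is determined by the restriction of $f$ to $W$. We write $u[a:=b]$ for $fu$ when $f$ sends $a$ to $b$ and fixes everything else. We say that $u\in FX$ \emph{depends on} $x\in X$ if $u\notin F(X\setminus\{x\})$. The functor $F$ is \emph{taut} if $fu\in FB$ implies $u\in F(f^{-1}[B])$, for all $f$, $u$ and $B\subseteq Y$. Functors preserving weak pullbacks are taut.

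\begin{lemma}\label{lem:dep}
Let $u\in FX$, $x\in X$ and $f\colon X\to Y$.
\begin{enumerate}
\item[(i)] If $u$ depends on $x$ and $u\in FW$, then $x\in W$.
\item[(ii)] If $f$ is injective, then $u$ depends on $x$ if and only if $fu$ depends on $f(x)$.
\item[(iii)] If $F$ is taut and $u$ depends on $x$, then $fu$ depends on $f(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x\notin W$, then $u\in F(X\cap W)\subseteq F(X\setminus\{x\})$.
(ii) This is clear for bijections. For inclusions, use $FX\cap F(Y\setminus\{x\})=F(X\setminus\{x\})$.
(iii) Take $B=Y\setminus\{f(x)\}$ in the definition of tautness.
\end{proof}

We say that $F$ \emph{has bases} if it preserves arbitrary intersections (cf.~\cite{Gumm}). Then each $u\in FX$ has a least set $\Base(u)$ with $u\in F(\Base(u))$, namely the set of elements on which $u$ depends. Finitary functors have bases. We always have $\Base(fu)\subseteq f[\Base(u)]$, and a functor with bases is taut exactly when this is always an equality.

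An \emph{analytic} functor has the form $X\mapsto\bigsqcup_{i\in I}X^{U_i}/H_i$, where each $H_i$ is a group of permutations of a finite set $U_i$. Such functors are finitary and preserve weak pullbacks~\cite{Joyal}. For an orbit $u=[\phi]$, the number of \emph{occurrences} of $x$ is $\#_xu=|\phi^{-1}(x)|$. We write $\Pow$ for the finite power set functor.

\section{Contexts and Derivatives}

In this section we define contexts without referring to positions, which a general functor does not have. Let $\hole$ and $\dia$ be fresh symbols. Every map $X\to Y$ is tacitly extended so as to fix them.

\begin{definition}[Context]
A \emph{context} over $X$ is an element $c$ of $\Fh X=F(X+\hole)$. It is \emph{proper} if it depends on $\hole$, so the improper contexts are the elements of $FX$. The \emph{plug-in} is $c\plug x=c[\hole:=x]$. A \emph{context functor} is a subfunctor $D$ of $\Fh$ such that $DX=DY\cap\Fh X$ whenever $X\subseteq Y$.
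\end{definition}

For non-empty $X$ the last condition is automatic, since $X$ is a retract of $Y$. Any functor $E$ with a natural plug-in $EX\times X\to FX$ maps into $\Fh$ by plugging in $\hole$. Its image, adjusted at $\emptyset$ if necessary, is a context functor.

\begin{example}
The largest context functor is $\Fh$. If $F$ is taut, the proper contexts form a context functor, the difference $\Delta F$ of~\cite{Pare}. Identifying $B\cup\{\hole\}$ with $B$ gives $\Delta\Pow\cong\Pow$, which is the choice of contexts for $\Pow$ made in~\cite{CCHK}.
\end{example}

A hole may stand for several occurrences of a successor. We detect this by trying to divide it in two. For $d\in\Fh(X+\dia)$, put $d^\sharp=d[\dia:=\hole]\in\Fh X$. For $c\in\Fh X$ and $x\in X$, functoriality gives
\begin{equation}\label{eq:abstract}
(c\plug x)[x:=\hole]=c[x:=\dia]^\sharp .
\end{equation}
If $c$ does not depend on $x$, both sides equal $c$.

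\begin{definition}[Irredundancy]
An element $d\in\Fh(X+\dia)$ is a \emph{splitting} (of $d^\sharp$) if it depends on both $\hole$ and $\dia$. A context functor $D$ is \emph{irredundant} if there is no set $X$ and splitting $d\in D(X+\dia)$ with $d^\sharp\in DX\cup FX$.
\end{definition}

\begin{definition}[Derivative]
Let $F$ be taut. For $c\in\Fh X$, let $\bar c\in\Fh1$ be its image under $X\to1$. The \emph{derivative} $F'X$ consists of the proper contexts $c$ for which $\bar c$ has no splitting in $\Fh(1+\dia)$.
\end{definition}

\begin{proposition}\label{prop:derivative}
If $F$ is taut, then $F'$ is an irredundant context functor. If $F$ is analytic, then $F'$ is the usual functor derivative~\cite{AAGM,CCHK}.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:dep}(iii), $c$ is proper if and only if $\bar c$ is. So membership in $F'$ is determined by $\bar c$, and $\overline{fc}=\bar c$ for every $f$. Hence $F'$ is a context functor. Let $d\in\Fh(X+\dia)$ be a splitting. By the same lemma, $d^\sharp$ is proper, and the image of $d$ under $X\to1$ is a splitting of $\overline{d^\sharp}$. Thus $d^\sharp\notin F'X\cup FX$.

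For analytic $F$, a context $c$ is proper when $\#_\hole c\geq1$, and $\bar c$ has a splitting exactly when $\#_\hole c\geq2$. So $F'X$ consists of the orbits in which the hole occupies exactly one position.
\end{proof}

Call $D$ \emph{exhaustive} if all its contexts are proper and every proper $c\in\Fh X$ equals $d^\sharp$ for some $d\in D(X+\dia)$. This says that any successor of a transition can be placed in the hole of a context from $D$. Derivatives of analytic functors are exhaustive. Under this requirement, irredundancy leaves no choice.

\begin{proposition}\label{prop:forced}
If $F$ is taut and $D$ is exhaustive and irredundant, then $D=F'$.
\end{proposition}
\begin{proof}
Let $c\in F'X$, and write $c=d^\sharp$ with $d\in D(X+\dia)$. By the preceding proof, $d$ is not a splitting. Being proper, it does not depend on $\dia$. Hence $c=d\in DX$.

Conversely, let $c\in DX$, so that $\bar c\in D1$. Suppose that $\bar c$ has a splitting $d$. Take a fresh $x$ and choose $d_1\in D(1+x+\dia)$ with $d_1^\sharp=d[\dia:=x]$. Then $d_1$ is proper, and it depends on $x$ because $d_1^\sharp$ does. By tautness, $d_1[x:=\dia]\in D(1+\dia)$ is a splitting of $\bar c$. This contradicts irredundancy.
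\end{proof}

From now on we fix a context functor $D$. It is also a context functor for $F+Y$, where $Y$ is any set of constants. Adding constants does not affect tautness, the existence of bases, irredundancy or the derivative. A state whose transition is a constant from $Y$ is called a \emph{leaf}.

\section{Thin Coalgebras}

In this section $F$ has bases, so that states have successors. We define thinness relative to $D$, and determine when it depends only on behaviour.

\begin{definition}[Successor multigraph]
Let $(T,\tau)$ be a coalgebra, $t\in T$ and $s\in\Base(\tau(t))$. We draw one edge from $t$ to $s$ if $\tau(t)[s:=\hole]\in DT$, and two parallel edges otherwise. There are no other edges. Paths are sequences of consecutive edges.
\end{definition}

\begin{definition}[Thin state]
A set $N$ of vertices in a multigraph is \emph{perfect} if from each vertex of $N$ a finite, possibly empty, path inside $N$ leads to a vertex with at least two edges into $N$. A state is \emph{thin}, or \emph{$D$-thin}, if it belongs to no perfect set of the successor multigraph. A coalgebra is thin if each of its states is.
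\end{definition}

For countable branching this amounts to counting paths, by the Cantor--Bendixson argument (cf.~\cite{Kechris}).

\begin{lemma}\label{lem:countable}
Suppose that countably many edges leave each vertex of a multigraph. A vertex belongs to no perfect set if and only if countably many infinite paths start from it.
\end{lemma}
\begin{proof}
If $N$ is perfect, each of its vertices starts two finite paths inside $N$, neither a prefix of the other. Concatenating these in all possible ways gives $2^{\aleph_0}$ infinite paths.

Conversely, let $N$ be the set of vertices that start uncountably many infinite paths. Each vertex of $N$ has an edge into $N$. If perfectness failed at $t\in N$, exactly one infinite path from $t$ would stay in $N$. Any other would consist of one of countably many finite paths to a vertex outside $N$, followed by one of countably many continuations. This contradicts $t\in N$, so $N$ is perfect.
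\end{proof}

Reducing all edge multiplicities above two to two does not change the perfect sets. Hence for analytic $F$, $F'$-thinness is the notion defined in~\cite{CCHK}. At the other extreme, for $D=\Fh$ or $D=\Delta F$ there are no parallel edges, and we obtain thinness in the ordinary successor graph.

\begin{theorem}[Invariance]\label{thm:invariance}
Let $F$ have bases.
\begin{enumerate}
\item[(i)] If $F$ is taut, then coalgebra morphisms preserve and reflect $F'$-thinness.
\item[(ii)] If morphisms of $(F+1)$-coalgebras preserve and reflect $D$-thinness, then $F$ is taut and all proper contexts of $D$ belong to $F'$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $u=\tau(t)$ and $B\subseteq T$. Let $u_B\in\Fh1$ be the image of $u$ under the map sending $B$ to $\hole$ and all other states to the point of $1$. If $B$ misses $\Base(u)$, then $u_B$ is improper. Otherwise $u_B$ is proper, by tautness. If $B\cap\Base(u)=\{s\}$, then $u_B=\overline{u[s:=\hole]}$, so there is a single edge to $s$ exactly when $u_B\in F'1$. If $B\cap\Base(u)$ has at least two elements, then sending one of them to $\dia$ instead gives a splitting of $u_B$. Thus $u_B$ determines whether $t$ has no edge, one edge, or at least two edges into $B$.

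For a morphism $f\colon(T,\tau)\to(S,\sigma)$ and $B\subseteq S$, we have $\sigma(f(t))_B=\tau(t)_{f^{-1}[B]}$. So, counting up to two, $f(t)$ has as many edges into $B$ as $t$ has into $f^{-1}[B]$. Taking singletons for $B$ shows that paths can be projected and lifted along $f$. It follows that images and preimages of perfect sets are perfect.

(ii) Suppose that $F$ is not taut. Choose $u\in FX$, $f\colon X\to Y$ and $x\in\Base(u)$ with $f(x)\notin\Base(fu)$. By Lemma~\ref{lem:dep}(ii), $\Base(u)$ has at least two elements. Let $V$ be a fresh copy of it, and let $v\in FV$ be the copy of $u$. Define $\sigma$ on $S=\{r\}+Y+V$ by sending $r$ to $fu$, sending $f(x)$ and all elements of $V$ to $v$, and making the remaining states leaves. Define $\tau$ on $T=\{r\}+X+V$ by $\tau(r)=u$, by $\sigma\circ f$ on $X$, and by $\sigma$ on $V$. Then $\id+f+\id$ is a morphism. The set $\{r,x\}\cup V$ is perfect in $T$. In $S$, all successors of $r$ are leaves, so $r$ is thin. This is a contradiction.

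Hence $F$ is taut. Let $c\in DX$ be proper, and suppose that $\bar c\in D1$ has a splitting $d$. Make the point of $1$ a leaf. On $1+\{s_0,s_1\}$, give both $s_i$ the transition $d[\dia:=s_0]\plug s_1$. On $1+\{s\}$, give $s$ the transition $\bar c\plug s$. Merging $s_0$ and $s_1$ is a morphism. The set $\{s_0,s_1\}$ is perfect, whereas $s$ has a single loop and is thin. This is again a contradiction, so $c\in F'X$.
\end{proof}

For most functors used in modelling, $F'$-thinness can be described without contexts or multiplicities.

\begin{proposition}
Let $F$ have bases and preserve weak pullbacks. A state is $F'$-thin if and only if every state with the same behaviour is thin in its ordinary successor graph.
\end{proposition}
\begin{proof}
A perfect set of the ordinary graph is perfect in the multigraph, so the forward direction follows from Theorem~\ref{thm:invariance}(i).

Conversely, let $N\subseteq T$ be perfect in the multigraph. We define a coalgebra on $T\times2$, identifying $T$ with $T\times\{0\}$. If $t$ has no double edge into $N$, give both copies of $t$ the transition $\tau(t)$. Otherwise choose a double edge from $t$ to some $s\in N$. Put $X=T\setminus\{s\}$ and $c=\tau(t)[s:=\hole]$. The set $X+\dia+\hole$ is the pullback of $X+\hole$ and $1+\dia+\hole$ over $1+\hole$. Hence a splitting of $\bar c$ lifts to a splitting $d$ of $c$. Give both copies of $t$ the transition $d[\dia:=(s,1)]\plug(s,0)$.

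The projection $T\times2\to T$ is a morphism, so paths lift along it. If $t$ has at least two edges into $N$, each copy of $t$ has two distinct successors in $N\times2$. Hence $N\times2$ is perfect in the ordinary graph.
\end{proof}

\section{Syntax, Semantics and Equations}

We return to an arbitrary $F$, and set up the syntax of~\cite{CCHK} with $D$ in place of the derivative. Put $GX=(DX)^\omega$. In an $(F+G)$-algebra $(C,[\gamma_0,\gamma_1])$ we write
\[
c\cdot x=\gamma_0(c\plug x),\qquad \textstyle\prod_nc_n=\gamma_1((c_n)_{n\in\omega}).
\]
The operation $\cdot$ associates to the right.

\begin{definition}[Coherence~\cite{CCHK}]
An $(F+G)$-algebra $C$ is \emph{coherent} if all $(c_n)_n\in GC$ satisfy
\begin{equation}\label{eq:coh}
\textstyle\prod_{n\geq0}c_n=c_0\cdot\prod_{n\geq1}c_n.\tag{$\dagger$}
\end{equation}
\end{definition}

A stream with an improper entry can be evaluated by $\gamma_0$ alone. If all $c_n\in DC\cup FC$ and $c_k\in FC$, we put
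\begin{equation}\label{eq:finite}
\textstyle\prod_nc_n=c_0\cdot\ldots\cdot c_{k-1}\cdot\gamma_0(c_k).
\end{equation}
The choice of $k$ is irrelevant, because $c_k\cdot x=\gamma_0(c_k)$ for all $x$. In a coherent algebra, \eqref{eq:finite} agrees with $\gamma_1$ where both apply. So products are defined for all streams in $DC\cup FC$, and they satisfy~\eqref{eq:coh}.

\begin{definition}[Absorption]
A coherent algebra $C$ is \emph{absorbing} if, for all $d_n\in D(C+\dia)$ with $d_n^\sharp\in DC\cup FC$,
\begin{equation}\label{eq:abs}
\textstyle\prod_nd_n[\dia:=t_{n+1}]=t_0,\quad\text{where } t_n=\prod_{m\geq n}d_m^\sharp.\tag{$\ddagger$}
\end{equation}
\end{definition}

In words, part of each hole may be filled in advance with the value that the hole is going to receive. Both laws are equational: if the contexts are taken over a set of variables, each side is a term in those variables, and the side conditions are preserved by substitution.

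\begin{example}\label{ex:pow}
For $F=\Pow$ and $D=\Delta\Pow\cong\Pow$, absorption reads
\[
\textstyle\prod_nB'_n=\prod_nB_n\quad\text{if } B_n\subseteq B'_n\subseteq B_n\cup\{\prod_{m>n}B_m\}.
\]
The terms used in \cite[Sec.~VII]{CCHK} to show that coherence is incomplete are the two sides of the instance with $B_n=\emptyset$ and $B'_n\neq\emptyset$. For distributions, absorption moves part of the weight of the $n$-th hole to $t_{n+1}$.
\end{example}

\begin{lemma}\label{lem:solution}
For any contexts $c_n\in\Fh Z$, there is a unique sequence $(z_n)_n$ in $Z$ with $\zeta(z_n)=c_n\plug z_{n+1}$ for all $n$.
\end{lemma}
\begin{proof}
Extend $\zeta$ to $Z+\omega$ by $n\mapsto c_n\plug(n+1)$. A morphism from this coalgebra to $Z$ is the identity on $Z$. Such morphisms therefore correspond to the sequences in question, and there is exactly one by finality.
\end{proof}

We make $Z$ an $(F+G)$-algebra by $\beta_0=\zeta^{-1}$ and $\beta_1((c_n)_n)=z_0$. By uniqueness, $z_n=\prod_{m\geq n}c_m$.

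\begin{proposition}[Soundness]\label{prop:sound}
The algebra $Z$ is absorbing.
\end{proposition}
\begin{proof}
Coherence is the equation $\zeta(z_0)=c_0\plug z_1$. In the notation of~\eqref{eq:abs}, it gives
\[
\zeta(t_n)=d_n^\sharp\plug t_{n+1}=d_n[\dia:=t_{n+1}]\plug t_{n+1}.
\]
Now \eqref{eq:abs} follows from uniqueness in Lemma~\ref{lem:solution}.
\end{proof}

\begin{definition}[Constructible behaviour]
\emph{Terms} are the elements of the initial $(F+G)$-algebra, which exists because $F+G$ is accessible. A term \emph{denotes} its image under the unique algebra morphism into $Z$. We write $K$ for the set of behaviours denoted by terms, and call them \emph{constructible}. Equivalently, $K$ is the least subalgebra of $Z$.
\end{definition}

\section{Normal Streams}

We now choose one construction for each element of $K$. We generate $K$ in stages, and use products only when $\beta_0$ yields nothing new.

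\begin{definition}[Rank]
Define $K_i\subseteq K$ for ordinals $i$, starting from $K_0=\emptyset$ and taking unions at limits. If $\beta_0[FK_i]\not\subseteq K_i$, then $i$ is an \emph{$F$-stage} and $K_{i+1}=K_i\cup\beta_0[FK_i]$. Otherwise $i$ is a \emph{$G$-stage} and $K_{i+1}=K_i\cup\beta_1[GK_i]$. The chain stabilises at a subalgebra, hence at $K$. The \emph{rank} $\rk(z)$ of $z\in K$ is the ordinal $i$ with $z\in K_{i+1}\setminus K_i$.
\end{definition}

\begin{lemma}\label{lem:normal}
Let $z\in K$ have rank $i$.
\begin{enumerate}
\item[(i)] If $i$ is an $F$-stage, then $\zeta(z)\in FK_i$.
\item[(ii)] If $i$ is a $G$-stage, then exactly one stream $(c_n)_n\in GK_i$ has product $z$. Its entries are proper, $z^+=\prod_{n\geq1}c_n$ has rank $i$, and
\[
\zeta(z)\in F(K_i\cup\{z^+\}),\qquad c_0=\zeta(z)[z^+:=\hole].
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds by definition. For (ii), take any stream in $GK_i$ with product $z$, and let $z^+\in K_{i+1}$ be the product of its tail. Then $\zeta(z)=c_0\plug z^+\in F(K_i\cup\{z^+\})$. Since $K_i$ is closed under $\beta_0$ and $z\notin K_i$, we have $\zeta(z)\notin FK_i$. So $c_0$ is proper, $z^+\notin K_i$, and $z^+$ is the only element outside $K_i$ on which $\zeta(z)$ depends. Thus $z$ determines $z^+$. By~\eqref{eq:abstract}, it also determines $c_0=\zeta(z)[z^+:=\hole]$. Repeating the argument at $z^+$ handles the later entries.
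\end{proof}

We call the stream in (ii) the \emph{normal stream} of $z$. Its tail is the normal stream of $z^+$. The lemma also shows that $K$ is a subcoalgebra of $Z$. The key fact is that every infinite path in $K$ eventually follows a normal stream.

\begin{lemma}\label{lem:spine}
Let $z_0,z_1,\ldots\in K$, and suppose that $\zeta(z_n)$ depends on $z_{n+1}$ for all sufficiently large $n$. Then, for all sufficiently large $n$, the stream $(\zeta(z_m)[z_{m+1}:=\hole])_{m\geq n}$ is the normal stream of $z_n$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:normal} and~\ref{lem:dep}(i), for large $n$ we have $\rk(z_{n+1})\leq\rk(z_n)$. Equality holds only if this rank is a $G$-stage and $z_{n+1}=z_n^+$. A non-increasing sequence of ordinals is eventually constant, so Lemma~\ref{lem:normal}(ii) gives the claim.
\end{proof}

\section{Thinness Is Constructibility}

The combinatorial and the syntactic descriptions agree for every choice of contexts.

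\begin{theorem}\label{thm:thin}
Let $F$ have bases. For $z\in Z$, the following are equivalent:
\begin{enumerate}
\item[(i)] $z$ is constructible;
\item[(ii)] $z$ is a thin state of $(Z,\zeta)$;
\item[(iii)] $z$ is the behaviour of a thin state of some coalgebra.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). Suppose that a perfect set $N$ meets $K$, and let $i$ be the least rank in $N\cap K$. Then $N\cap K_i=\emptyset$. By Lemma~\ref{lem:normal}, a state of rank $i$ has at most one edge ending outside $K_i$, and that edge ends at rank $i$. So a path inside $N$ that starts at rank $i$ never reaches a state with two edges into $N$. This contradicts perfectness.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Given $(T,\tau)$, put $W=\beh^{-1}[K]$ and $N=T\setminus W$. We show that $N$ is perfect. Every $t\in N$ has an edge into $N$, since $\tau(t)\in FW$ would give $\beh(t)\in\beta_0[FK]\subseteq K$. Suppose that perfectness fails at $t_0\in N$. Then there are $t_1,t_2,\ldots\in N$ such that $t_n$ has exactly one edge into $N$, ending at $t_{n+1}$. Hence
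\[
c_n=\tau(t_n)[t_{n+1}:=\hole]\in DT\cap\Fh W=DW.
\]
The image $e_n$ of $c_n$ under $\beh$ lies in $DK$, and $\zeta(\beh(t_n))=e_n\plug\beh(t_{n+1})$. By Lemma~\ref{lem:solution}, $\beh(t_0)=\prod_ne_n\in K$, a contradiction.
\end{proof}

\section{Axiomatisation for Arbitrary Functors}

In this section we prove that \eqref{eq:coh} and \eqref{eq:abs} axiomatise $K$, and determine when \eqref{eq:abs} can be omitted. Neither bases nor tautness are assumed. Both arguments examine the only candidate for a morphism from $K$ to a given algebra.

\subsection{Completeness}

Let $C$ be a coherent algebra. Define the \emph{evaluation map} $h\colon K\to C$ by recursion on the rank. If $\rk(z)$ is an $F$-stage, put $h(z)=\gamma_0(Fh(\zeta(z)))$. Otherwise put $h(z)=\prod_nhc_n$, where $(c_n)_n$ is the normal stream of $z$. We say that $h$ \emph{respects} a stream $(e_n)_n$ in $DK\cup FK$ if $h(\prod_ne_n)=\prod_nhe_n$.

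\begin{lemma}\label{lem:eval}
The evaluation map has the following properties.
\begin{enumerate}
\item[(i)] Every algebra morphism $K\to C$ equals $h$.
\item[(ii)] $h\circ\beta_0=\gamma_0\circ Fh$ on $FK$.
\item[(iii)] $h$ respects normal streams and streams with an improper entry. If it respects a suffix of a stream, it respects the whole stream.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A morphism satisfies the recursion that defines $h$.

(ii) We must show $h(z)=\gamma_0(Fh(\zeta(z)))$ for all $z\in K$. At $F$-stages this is the definition. At $G$-stages, coherence gives
\[
h(z)=hc_0\cdot h(z^+)=\gamma_0(Fh(c_0\plug z^+))=\gamma_0(Fh(\zeta(z))).
\]

(iii) Normal streams are respected by definition. By (ii), $h(c\cdot z)=hc\cdot h(z)$ for all $c\in\Fh K$ and $z\in K$. The other two claims now follow from \eqref{eq:finite} and \eqref{eq:coh}, respectively.
\end{proof}

Thus a morphism $K\to C$ exists, and is then unique, exactly when $h$ respects all of $GK$. For a stream $e\in GK$ we use the notation
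\[
\textstyle z_n=\prod_{m\geq n}e_m,\qquad \tilde e_n=e_n[z_{n+1}:=\dia]\in D(K+\dia).
\]
We let $J$ be the set of those $n$ for which $\zeta(z_n)$ does not depend on $z_{n+1}$. This can happen even if $e_n$ is proper, for instance when integer weights cancel. By~\eqref{eq:abstract},
\begin{equation}\label{eq:tilde}
\tilde e_n^{\,\sharp}=\zeta(z_n)[z_{n+1}:=\hole].
\end{equation}
In particular, $\tilde e_n^{\,\sharp}\in FK$ for $n\in J$.

\begin{theorem}[Completeness]\label{thm:complete}
For every accessible $F$ and every context functor $D$, the constructible behaviours form an initial absorbing algebra. Hence two terms denote the same behaviour if and only if their equality follows from \eqref{eq:coh} and \eqref{eq:abs}.
\end{theorem}
\begin{proof}
The subalgebra $K$ is absorbing by Proposition~\ref{prop:sound}. Let $C$ be absorbing and $e\in GK$. We show that $h$ respects $e$. By Lemma~\ref{lem:eval}(iii), we may replace $e$ by a suffix. We choose $d_n\in D(K+\dia)$ as follows.
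\begin{itemize}
\item If $J$ is finite, put $d_n=\tilde e_n$. By \eqref{eq:tilde} and Lemma~\ref{lem:spine}, after passing to a suffix, all suffixes of $(d_n^\sharp)_n$ are normal streams.
\item If $J$ is infinite, put $d_n=\tilde e_n$ for $n\in J$ and $d_n=e_n$ otherwise. Then all suffixes of $(d_n^\sharp)_n$ have an improper entry.
\end{itemize}
In both cases $d_n^\sharp\in DK\cup FK$, we have $d_n[\dia:=z_{n+1}]=e_n$, and $h$ respects all suffixes of $(d_n^\sharp)_n$. Moreover,
\[
d_n^\sharp\plug z_{n+1}=e_n\plug z_{n+1}=\zeta(z_n),
\]
so $\prod_{m\geq n}d_m^\sharp=z_n$ by Lemma~\ref{lem:solution}. Therefore
$t_n=\prod_{m\geq n}(hd_m)^\sharp$ equals $h(z_n)$. Applying \eqref{eq:abs} in $C$ to the contexts $hd_n$, we obtain
\[
\textstyle\prod_nhe_n=\prod_n(hd_n)[\dia:=t_{n+1}]=t_0=h(z_0).
\]
This proves initiality. Evaluation of terms in any absorbing algebra therefore factors through $K$, which gives the second claim.
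\end{proof}

\subsection{When Coherence Suffices}

Call a stream \emph{proper} if all its entries are proper. A stream $e\in GK$ is \emph{redundant} if it is proper and $e_n$ depends on $z_{n+1}$ for infinitely many $n$. Such streams are the only obstruction.

\begin{theorem}\label{thm:coherent}
The algebra $K$ is an initial coherent algebra if and only if no stream in $GK$ is redundant.
\end{theorem}
\begin{proof}
($\Leftarrow$) Let $C$ be coherent and $e\in GK$. By Lemma~\ref{lem:eval}(iii), we may assume that $e$ is proper and, passing to a suffix, that no $e_n$ depends on $z_{n+1}$. Then $\zeta(z_n)=e_n\plug z_{n+1}$ arises from $e_n$ by an injective renaming. So it depends on $z_{n+1}$, and $e_n=\zeta(z_n)[z_{n+1}:=\hole]$. By Lemma~\ref{lem:spine}, a suffix of $e$ is normal. Hence $h$ respects $e$.

($\Rightarrow$) We construct a coherent algebra $C\supseteq K$ in which redundant streams receive new values. Fix an uncountable regular $\kappa$ as in Assumption~\ref{ass:F}. We build an increasing chain of coalgebras $(W_i,\xi)$, for $i\leq\kappa$, with $\xi$ injective. Start with $(K,\zeta)$ and take unions at limits. Obtain $W_{i+1}$ from $W_i$ by adding
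\begin{itemize}
\item for each $u\in FW_i\setminus\xi[W_i]$, a state with transition $u$;
\item for each proper $e\in GW_i$, a state $\langle e\rangle_i$ with transition $e_0\plug\langle\tl e\rangle_i$, where $\tl e$ is the tail of $e$.
\end{itemize}
A transition of the second kind depends on $\langle\tl e\rangle_i$ and on no other state outside $W_i$. So it is not in $FW_i$, and it determines $\tl e$ and then $e_0$. Hence $\xi$ remains injective.

Put $C=W_\kappa$. By the choice of $\kappa$, we have $FC=\bigcup_{i<\kappa}FW_i$ and $GC=\bigcup_{i<\kappa}GW_i$. Thus $\xi\colon C\to FC$ is bijective, and $\gamma_0=\xi^{-1}$ agrees with $\beta_0$ on $FK$. For proper $e\in GW_i$, put
\[
v_i(e)=\begin{cases}
\beta_1(e)&\text{if $i=0$ and $e$ is not redundant},\\
\langle e\rangle_i&\text{otherwise}.
\end{cases}
\]
A proper stream over $K$ is redundant exactly when its tail is. So in both cases
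\begin{equation}\label{eq:v}
v_i(e)=e_0\cdot v_i(\tl e).
\end{equation}

Let $e\in GC$. If $e$ has infinitely many improper entries, define $\gamma_1(e)$ by~\eqref{eq:finite}. Otherwise, let $i$ be least such that some suffix $\tl^ke$ is a proper stream in $GW_i$, and put
\[
\gamma_1(e)=e_0\cdot\ldots\cdot e_{k-1}\cdot v_i(\tl^ke).
\]
By~\eqref{eq:v}, the choice of $k$ is irrelevant. The streams $e$ and $\tl e$ fall under the same case, with the same $i$. Hence $C$ is coherent.

Normal streams are proper and not redundant, by Lemma~\ref{lem:normal}. By induction on the rank, the evaluation map $h\colon K\to C$ is therefore the inclusion. If $e\in GK$ is redundant, then $h(\beta_1(e))\in K$, while $\gamma_1(e)=\langle e\rangle_0\notin K$. By Lemma~\ref{lem:eval}(i), there is then no morphism $K\to C$.
\end{proof}

This criterion refers to the final coalgebra. We now replace it by a condition on single contexts.

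\begin{theorem}\label{thm:irred}
The following are equivalent:
\begin{enumerate}
\item[(i)] $D$ is irredundant;
\item[(ii)] for every set $Y$, the constructible $(F+Y)$-behaviours form an initial coherent algebra.
\end{enumerate}
If $F$ is taut and $K\neq\emptyset$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $K$ is an initial coherent algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Since constants do not affect irredundancy, it suffices for both (ii) and (iii) to show that no proper $e\in GK$ is redundant. Each $\tilde e_n$ is proper. If $n\in J$, then $\tilde e_n^{\,\sharp}\in FK$, so $\tilde e_n\neq\tilde e_n^{\,\sharp}$. Then $\tilde e_n$ depends on $\dia$ and is a splitting, contrary to (i). Hence $J=\emptyset$. By \eqref{eq:tilde} and Lemma~\ref{lem:spine}, $\tilde e_n^{\,\sharp}\in DK$ for all large $n$. For these $n$, (i) shows that $\tilde e_n$ is not a splitting, so $e_n$ does not depend on $z_{n+1}$.

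Now assume that (i) fails, and let $d\in D(X+\dia)$ be a splitting with $d^\sharp\in DX\cup FX$. Given $g\colon X\to K$, let $z\in K$ be the product of the constant stream with entry $(gd)^\sharp$. Put $c=(gd)[\dia:=z]\in DK$. Then $\zeta(z)=c\plug z$, so the constant stream with entry $c$ also has product $z$. It is redundant as soon as $c$ depends on both $\hole$ and $z$.

If $F$ is taut and $K\neq\emptyset$, any $g$ achieves this, by Lemma~\ref{lem:dep}(iii). So (iii) fails. In general, replace $F$ by $F+X$, and let $g(x)$ be the leaf with constant $x$. Then $g$ is injective and $z$ is not a leaf. So $c$ is an injective renaming of $d$, and Lemma~\ref{lem:dep}(ii) applies. Hence (ii) fails.
\end{proof}

Combining these results extends the main theorem of~\cite{CCHK}, with its single equation.

\begin{corollary}\label{cor:main}
Let $F$ be an accessible set functor that preserves preimages and intersections, and let $D=F'$. A state of an $F$-coalgebra is thin if and only if its behaviour is constructible, and the thin behaviours form an initial coherent $(F+G)$-algebra.
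\end{corollary}
\begin{proof}
The first claim follows from Theorems~\ref{thm:invariance}(i) and~\ref{thm:thin}. The second then follows from Proposition~\ref{prop:derivative} and Theorem~\ref{thm:irred}.
\end{proof}

\begin{example}
Every proper $\Pow$-context has a splitting, so our derivative of $\Pow$ is empty. For this functor, Corollary~\ref{cor:main} only describes well-founded behaviours. By Proposition~\ref{prop:forced} and Theorem~\ref{thm:irred}, coherence is incomplete for \emph{every} exhaustive choice of $\Pow$-contexts. The informative statement for $\Pow$ comes from Theorems~\ref{thm:thin} and~\ref{thm:complete} with $D=\Delta\Pow$. The bisimilarity classes of finitely branching pointed graphs with countably many infinite paths from the point form the initial algebra for coherence and the law of Example~\ref{ex:pow}.
\end{example}

\subsection{Regular Behaviours}

Let $\Gup X\subseteq GX$ consist of the ultimately periodic streams. A term is \emph{finitary} if all streams in it are ultimately periodic. Coherent and absorbing $(F+\Gup)$-algebras are defined by restricting \eqref{eq:coh} and \eqref{eq:abs} to such streams. A behaviour is \emph{regular} if it lies in a finite subcoalgebra of $Z$.

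\begin{theorem}\label{thm:regular}
Let $F$ be finitary, and let $R$ be the set of regular constructible behaviours.
\begin{enumerate}
\item[(i)] $R$ is the set of behaviours of states of finite thin coalgebras, and also the set of behaviours denoted by finitary terms.
\item[(ii)] $R$ is an initial absorbing $(F+\Gup)$-algebra. If $D$ is irredundant, it is an initial coherent $(F+\Gup)$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Theorem~\ref{thm:thin}, the image of a finite thin coalgebra under $\beh$ is a finite subcoalgebra of $K$. Conversely, if $S\subseteq Z$ is a finite subcoalgebra, then so is $S\cap K$, and it is thin by the same theorem.

An element of $FR$ or $\Gup R$ involves finitely many elements of $R$, and these lie in one finite subcoalgebra. Adding its value, or the finitely many products of its suffixes, gives another finite subcoalgebra. So $R$ is an $(F+\Gup)$-subalgebra of $Z$, and finitary terms denote elements of $R$.

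Now let $z\in K$ have rank $i$ and lie in a finite subcoalgebra $S$. At an $F$-stage, $\zeta(z)\in F(S\cap K_i)$. At a $G$-stage, the sequence $z,z^+,z^{++},\ldots$ stays in $S$, and each member determines the next. By Lemma~\ref{lem:normal}, the normal stream of $z$ then lies in $\Gup(S\cap K_i)$. By induction on the rank, $z$ is denoted by a finitary term.

(ii) By the last paragraph, the recursion for $h$ defines a map $R\to C$ for any coherent $(F+\Gup)$-algebra $C$, and Lemma~\ref{lem:eval} holds for it. For $e\in\Gup R$, the sequence $(z_n)_n$, the set $J$ and the stream $(d_n)_n$ in the proof of Theorem~\ref{thm:complete} are ultimately periodic, and $d_n\in D(R+\dia)$. So that proof applies unchanged. If $D$ is irredundant, then $e$ is not redundant by the proof of Theorem~\ref{thm:irred}, and the first half of the proof of Theorem~\ref{thm:coherent} applies instead.
\end{proof}

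\section{Connections to Analytic Functors}

We finally determine which identifications can be imposed on an analytic functor, with its own contexts, without losing completeness of coherence.

Let $P$ be analytic and let $q\colon P\Rightarrow F$ be a surjective natural transformation. We assume that $q$ imposes only \emph{regular equations}: if $q(u)=q(v)$, then the same elements occur in $u$ and $v$. Then $\Base(q(u))$ is the set of elements occurring in $u$, so $F$ is finitary and taut. Let $D_qX=q[P'X]$ consist of the images of contexts with exactly one hole. This is a context functor. It is exhaustive, since all but one occurrence of $\hole$ can be renamed to $\dia$.

\begin{theorem}\label{thm:quotient}
Let $D=D_q$, and suppose that $K\neq\emptyset$. Then $K$ is an initial coherent algebra if and only if, for all $u$, $v$ and $x$,
\begin{equation}\label{eq:once}
q(u)=q(v)\ \text{ and }\ \#_xv=1\quad\text{imply}\quad\#_xu=1.
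\end{equation}
In that case $D_q=F'$, so Corollary~\ref{cor:main} applies.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:irred} and Proposition~\ref{prop:forced}, it suffices to show that \eqref{eq:once} is equivalent to irredundancy. If $d=q(u)$ is a splitting, then $d^\sharp=q(u^\sharp)$ and $\#_\hole u^\sharp\geq2$. So $d^\sharp$ is proper, and under \eqref{eq:once} it does not belong to $D_q$.

Conversely, suppose that $q(u)=q(v)$, $\#_xv=1$ and $\#_xu\neq1$. By regularity, $\#_xu\geq2$. Replace one occurrence of $x$ in $u$ by $\hole$ and the others by $\dia$, and apply $q$. The result is a splitting $d$ in $D_q$, and $d^\sharp=q(v[x:=\hole])$ also belongs to $D_q$.
\end{proof}

\begin{example}
Let $\Bag_k$ be the functor of finite multisets with multiplicities in $\{0,\ldots,k\}$, where addition is truncated at $k\geq1$. It is a quotient of the bag functor by regular equations, and $\Bag_1=\Pow$. Condition~\eqref{eq:once} holds exactly when $k\geq2$. So the counterexample of~\cite{CCHK} is the only member of this family for which initiality fails. No $\Bag_k$ is analytic: the elements lying over $k\in\Bag_k1$ have bases of unbounded size, which is impossible for an analytic functor.
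\end{example}

In that example thinness is invariant under morphisms, but multiplicities are only counted up to $k$. The next functor keeps them exactly, and so has both properties that \cite{CCHK} expected to be lost.

\begin{example}\label{ex:counter}
Let $PX=1+X+X^2+X^2$, with binary symbols $\mathsf a$ and $\mathsf b$. Let $F$ be its quotient by the equation
\[
\mathsf a(x,x)=\mathsf b(x,x).
\]
This equation preserves all numbers $\#_x$, so the thin behaviours form an initial coherent algebra. The multigraph of~\cite{CCHK}, with $\#_s\tau(t)$ edges from $t$ to $s$, is still well defined. For a morphism $f\colon(T,\tau)\to(S,\sigma)$ we have
\[
\textstyle\#_s\sigma(f(t))=\sum_{f(t')=s}\#_{t'}\tau(t).
\]
So the edges leaving $t$ and $f(t)$ can be matched compatibly with $f$, and the two states start equally many infinite paths.

However, $F$ is not analytic. For $X=\{x,y\}$, the elements $\mathsf a(x,y)$ and $\mathsf b(x,y)$ have the same image in $F1$. An element of $F(X\times X)$ with first projection $\mathsf a(x,y)$ has the form $\mathsf a(p,p')$, so its second projection is not $\mathsf b(x,y)$. Thus $F$ does not preserve weak pullbacks.
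\end{example}

The suspicion becomes true if one asks for both exact finite multiplicities and preservation of weak pullbacks. The proof is a version of Joyal's argument with generic elements~\cite{Joyal}.

\begin{proposition}
Suppose that $q(u)=q(v)$ implies $\#_xu=\#_xv$ for all $x$, and that $F$ preserves weak pullbacks. Then $F$ is analytic.
\end{proposition}
\begin{proof}
Each $u\in FX$ has a size $|u|=\sum_x\#_xu$. It bounds $|\Base(u)|$ and is preserved by all maps. Call $s\in FU$ \emph{full} if each element of $U$ occurs in it exactly once. Since $q$ is surjective, every element of $FX$ has the form $\phi s$, with $s\in FU$ full and $\phi\colon U\to X$.

Suppose that $\phi s=\psi r$, with $s\in FU$ and $r\in FV$ full. Some $w\in F(U\times_XV)$ projects to $s$ and $r$. Its base projects onto both $U$ and $V$, and has at most $|w|=|U|=|V|$ elements. So it is the graph of a bijection $\pi\colon U\to V$ with $\pi s=r$ and $\psi\circ\pi=\phi$. Consequently $FX\cong\bigsqcup_{(U,s)}X^U/H_s$, naturally in $X$. Here $(U,s)$ ranges over representatives of the full elements up to bijective renaming, and $H_s$ is the stabiliser of $s$.
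\end{proof}

\section{Conclusion}

The inductive structure of thin behaviours does not rely on analyticity. Coherence and absorption axiomatise the constructible behaviours of every accessible set functor, and these are the thin behaviours whenever the functor has bases. The two further features of the analytic case have separate causes. Completeness of coherence alone, in the presence of arbitrary constants, is equivalent to irredundancy of the contexts. A choice of contexts that makes thinness invariant under morphisms of coalgebras with leaves exists exactly for taut functors.

We have not treated base categories other than $\Set$. Our ranks rely on complements of subsets and on Lemma~\ref{lem:dep}, so an extension would need substitutes for both. It also remains to be seen whether finite absorbing algebras lead to a theory of recognition and unambiguous acceptance like the one developed for analytic functors in~\cite{CCHK2}.

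\begin{thebibliography}{99}

\bibitem{BIS}
M.~Boja\'nczyk, T.~Idziaszek, and M.~Skrzypczak, ``Regular languages of thin trees,'' in \emph{Proc. STACS 2013}, LIPIcs, vol.~20, 2013, pp.~562--573.

\bibitem{CCHK}
A.~Chernev, C.~C\^irstea, H.~H. Hansen, and C.~Kupke, ``Thin coalgebraic behaviours are inductive,'' 2025, arXiv:2504.07013.

\bibitem{Rutten}
J.~J.~M.~M. Rutten, ``Universal coalgebra: a theory of systems,'' \emph{Theoret. Comput. Sci.}, vol.~249, pp.~3--80, 2000.

\bibitem{Joyal}
A.~Joyal, ``Foncteurs analytiques et esp\`eces de structures,'' in \emph{Combinatoire \'enum\'erative}, Lecture Notes in Math., vol.~1234. Springer, 1986, pp.~126--159.

\bibitem{CCHK2}
A.~Chernev, C.~C\^irstea, H.~H. Hansen, and C.~Kupke, ``Unambiguous acceptance of thin coalgebras,'' in \emph{Proc. MFPS 2025}, ENTICS, vol.~5, 2025, arXiv:2510.26371.

\bibitem{BloomEsik}
S.~L. Bloom and Z.~\'Esik, \emph{Iteration Theories}. Springer, 1993.

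\bibitem{AMV}
J.~Ad\'amek, S.~Milius, and J.~Velebil, ``Elgot algebras,'' \emph{Log. Methods Comput. Sci.}, vol.~2, 2006.

\bibitem{AHM}
J.~Ad\'amek, M.~Haddadi, and S.~Milius, ``Corecursive algebras, corecursive monads and Bloom monads,'' \emph{Log. Methods Comput. Sci.}, vol.~10, 2014.

\bibitem{Manes}
E.~G. Manes, ``Taut monads and $T0$-spaces,'' \emph{Theoret. Comput. Sci.}, vol.~275, pp.~79--109, 2002.

\bibitem{SZ}
S.~Szawiel and M.~Zawadowski, ``Monads of regular theories,'' 2012, arXiv:1207.0121.

\bibitem{Pare}
R.~Par\'e, ``Taut functors and the difference operator,'' 2024, arXiv:2407.21129.

\bibitem{AT}
J.~Ad\'amek and V.~Trnkov\'a, \emph{Automata and Algebras in Categories}. Kluwer, 1990.

\bibitem{AMM}
J.~Ad\'amek, S.~Milius, and L.~S. Moss, ``Fixed points of functors,'' \emph{J. Log. Algebr. Methods Program.}, vol.~95, pp.~41--81, 2018.

\bibitem{Gumm}
H.~P. Gumm, ``From $T$-coalgebras to filter structures and transition systems,'' in \emph{Proc. CALCO 2005}, LNCS, vol.~3629. Springer, 2005, pp.~194--212.

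\bibitem{AAGM}
M.~Abbott, T.~Altenkirch, N.~Ghani, and C.~McBride, ``$\partial$ for data: differentiating data structures,'' \emph{Fund. Inform.}, vol.~65, pp.~1--28, 2005.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.

\end{thebibliography}

\end{document}
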